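# Hysteretic Response of a ±J Random-Field Ising Chain at Zero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the zero-temperature hysteresis of a random-field Ising chain whose bonds are anti-ferromagnetic with probability $q$ and ferromagnetic otherwise. The whole loop is obtained for every $0<q\le1$ and every continuous distribution of the random field, in terms of the unique solution of two linear integral equations. For weak disorder, an arbitrarily small $q$ splits the magnetization jump of the ferromagnet into two steps, whose shapes are found in closed form.

## I. Introduction

The driven random-field Ising model at zero temperature is a standard model of hysteresis in disordered magnets [1]. Its exact solutions have assumed that all bonds have the same sign. The ferromagnet has been solved on the chain [2] and on the Bethe lattice [3]. For the anti-ferromagnetic chain with a narrow uniform distribution of fields, Shukla, Roy and Ray obtained the magnetization up to its second plateau [4], and later completed the loop [5]. Kurbah and Shukla extended this to wide uniform and Gaussian distributions [6]. Return point memory in anti-ferromagnetic chains was studied in [7]. Chains with bonds of both signs have been examined for their slow relaxation [8,9], but we know of no exact hysteresis loop for them.

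In this paper we obtain the loop for an arbitrary mixture of the two signs, an arbitrary continuous field distribution, and all applied fields. The mixed chain has neither of the features that make the pure chains tractable: a spin may flip both ways in an increasing field, and avalanches may be arbitrarily long. Gauging away the bond signs does not help, because the drive then acquires random signs.

We borrow the conditional independence used in [3,4,6] and in random sequential adsorption [10]. As in the dynamic cavity method [11], we apply it to whole trajectories. The new ingredient is the Lemma of Section IV, which restricts these trajectories so strongly that the problem closes on two functions. The main result is Eq. (3), with its terms given by Eqs. (10)–(19) and the two functions fixed by Eqs. (7) and (8).

## II. The Model

The Hamiltonian is
$$H=-\sum_i J_i s_is_{i+1}-\sum_i (h_i+h_a)s_i,\qquad s_i=\pm1. \tag{1}$$
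A bond is *negative* ($J_i=-J<0$) with probability $q>0$ and *positive* ($J_i=J$) with probability $p=1-q$. The fields $h_i$ have a common distribution without atoms, and all bonds and fields are independent. All spins are down at $h_a=-\infty$. The field $h_a$ is raised adiabatically, and a spin flips whenever this lowers the energy. The return half of the loop follows by reversing all spins and fields.

Put $t=h_a/2J$, which we call time, and $t_i=-h_i/2J$. Let $F$ be the distribution function of $t_i$. A neighbor *supports* site $i$ if it contributes $+J$ to the local field there, that is, if it is up across a positive bond or down across a negative bond. In a stable state, spin $i$ is
$$\begin{cases}\text{down}, & t<t_i-1,\\ \text{up iff both neighbors support it}, & t_i-1\le t<t_i,\\ \text{up iff at least one neighbor supports it}, & t_i\le t<t_i+1,\\ \text{up}, & t\ge t_i+1.\end{cases} \tag{2}$$
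Adapting the coloring of [4], we call a site *white* before $t_i$ and *black* from $t_i$ on. If two black sites share a positive bond and one is up, both stay up forever. We say that they *lock*.

Fix a site 0 with $t_0=\theta$. Let $P(\theta,t)$ be the probability that it is up at a time $t\in[\theta-1,\theta)$, and $Q(\theta,t)$ the probability that it is down at a time $t\in[\theta,\theta+1)$. The magnetization per spin is
$$m(t)=2\Big[F(t)+\int_t^{t+1}P(\theta,t)\,dF(\theta)-\int_{t-1}^{t}Q(\theta,t)\,dF(\theta)\Big]-1. \tag{3}$$

We write $\wedge$ for minimum and $\vee$ for maximum. An interval with reversed endpoints is empty.

## III. Screening

With probability one no two $t_i$ differ by an integer, so each avalanche starts at one site. An induced flip satisfies the bond to the neighbor that induced it, and so makes that neighbor more stable. Avalanches therefore run outwards, and their outcome does not depend on the order of flips [7]. It also follows that the chain on one side of a site feels the other side only through the trajectory of that site.

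Call five consecutive sites $-2,\dots,2$ a *barrier* if their four bonds are negative and
$$t_{-2}>t_{-1}<t_0>t_1<t_2 .$$
This has probability $16q^4/5!=2q^4/15$.

In a barrier, spins $\pm1$ turn up at $t_{\pm1}-1$, before their neighbors can. Spin 1 then cannot turn down while spin 0 is down. Indeed, before $t_1$ its white neighbor 2 cannot turn up against it, and afterwards the support of site 0 suffices. The same holds for spin $-1$. Spin 0 thus has no support and turns up exactly at $t_0+1$, whatever happens outside.

Barriers cut the chain into finite pieces that evolve separately. The infinite chain is therefore well defined. By the ergodic theorem, the magnetization of a long chain converges almost surely to (3), for any boundary conditions.

## IV. Arms

An *arm* of site 0 consists of the sites $1,2,\dots$ on one side of it, together with their bonds, including the bond $(0,1)$. The arm is called positive or negative according to that bond. Its *signal* $Y(u)$ equals 1 if site 1 supports site 0 at time $u$ when spin 0 is kept down, and equals 0 otherwise. The sites $2,3,\dots$ form the *outer arm* of site 1, whose signal we denote by $Y'$.

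Suppose $Y(\sigma)=1$. To *lift* at $\sigma$ means to keep spin 0 down before $\sigma$ and up from $\sigma$ on. If the support then first ceases at a time $\beta<\sigma+1$, we say that the arm *fails* at $\beta$.

A *follower* with start $w$ is a spin that is down before $w$, is up during $[w,w+1)$ exactly when its arm supports it, and is up from $w+1$ on. Let $X_w(u)$ equal 1 when it is up and 0 otherwise. By (2), when spin 0 is kept down, spin 1 is a follower of its outer arm. Hence
$$Y=X_{t_1}\ \text{ for a positive arm},\qquad Y=1-X_{t_1-1}\ \text{ for a negative arm}.$$

**Lemma.** *An arm lifted at $\sigma$ fails at $\beta<\sigma+1$ if and only if all of the following hold:*

1. *Bond $(0,1)$ is negative and bond $(1,2)$ is positive.*
2. *$\sigma<t_1<\sigma+1$, and $Y'=0$ on $[t_1-1,\sigma]$.*
3. *$\beta$ is the first time from $t_1$ on at which $Y'=1$.*

*In that case $Y=1$ at all times up to $\sigma$, and sites 1 and 2 lock at $\beta$. The arm then never supports site 0 again, whatever spin 0 does.*

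*Proof.* Barriers allow us to truncate the arm and end it with a spin that is always down. We use induction on its length. If site 1 is this last site, its support is constant and there is no failure.

In a positive arm, $Y(\sigma)=1$ means that spin 1 is up without support from site 0. It is therefore black, and it stays up after the lift.

In a negative arm, spin 1 is down at $\sigma$ although supported by site 0, so $t_1>\sigma$. After the lift it stays down until $t_1$. Before $\sigma+1$ it can turn up only through the support of site 2, so a failure requires $t_1<\sigma+1$. There are two cases.

If spin 1 has been up before $\sigma$, it turned down because its outer arm failed. By induction that arm never supports it again, so there is no failure.

Otherwise $Y=1$ up to $\sigma$, which is equivalent to $Y'=0$ on $[t_1-1,\sigma]$. The outer arm has seen only a down spin, so spin 1 turns up at the first $\beta\ge t_1$ with $Y'(\beta)=1$. Suppose bond $(1,2)$ were negative. Then $Y'(t_1-1)=0$ would mean that spin 2 is up at $t_1-1$, so that $t_2\le t_1$. From $t_1$ on, spin 2 would be black and supported by the down spin 1, and $Y'$ would vanish. Hence the bond is positive. Spin 2 is then up at $\beta$ without the support of site 1, so it is black, and the two sites lock. ∎

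A follower therefore has only two kinds of trajectory:

- a *step*, which is up on $[a,\infty)$ for some $a\in[w,w+1]$;
- a *pulse*, which is up on $[w,\beta)$ and again on $[w+1,\infty)$.

A negative arm that supports at $\sigma$ is *fresh* if spin 1 has never been up, and *spent* otherwise. After a lift, spin 1 of a fresh arm moves as $X_{t_1}$. Spin 1 of a spent arm stays down until $t_1+1$.

## V. Integral Equations

Let $W(S)$ be the probability that $Y=0$ throughout a set $S$ of times, with $W(\emptyset)=1$. For $u\le v\le u+1$, put $W(u,v)=W([u,v])$. Let $D(u,v)$ be the probability that the arm supports at $u$ and, lifted at $u$, fails by time $v$. We set $D(u,v)=0$ for $v<u$. The measure $D(u,d\beta)$ has no atoms, because every flip occurs at some $t_i$ plus an integer.

These two functions determine the law of a follower. For any functional $\phi$ of its trajectory,
$$\begin{aligned}E_w\phi(X)={}&[1-W(w,w)-D(w,w+1)]\,\phi(1_{[w,\infty)})-\int_w^{w+1}\phi(1_{[a,\infty)})\,W(w,da)\\&+W(w,w+1)\,\phi(1_{[w+1,\infty)})+\int_w^{w+1}\phi(1_{[w,\beta)\cup[w+1,\infty)})\,D(w,d\beta).\end{aligned}\tag{4}$$
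The average over the signal is then
$$\langle\phi(Y)\rangle=\int\big[p\,E_r\phi(X)+q\,E_{r-1}\phi(1-X)\big]\,dF(r). \tag{5}$$
In particular, (4) and (5) express $W(S)$ for every $S$ through the two-time functions $W$ and $D$.

Define
$$n(v)=1-F(v)+\int_{v-1}^{v}W(r,v)\,dF(r),\qquad L(u,v)=\int_u^vD(r,v)\,dF(r), \tag{6}$$
with $L(u,v)=0$ for $v<u$. Here $n(v)$ is the probability that $X_r$, with $r$ drawn from $F$, has not turned up by time $v$. For $u\le v\le u+1$ we have
$$W(u,v)=p\,[n(v)+L(v-1,u)]+q\Big[F(u)+\int_u^{u+1}\{1-W(r-1,u)-D(r-1,v\wedge r)\}\,dF(r)\Big], \tag{7}$$
$$D(u,v)=pq\int_u^v\{n(u)-n(v)+L(u-1,r-1)-L(u,r)\}\,dF(r). \tag{8}$$

To derive (7), let $r=t_1$. In a positive arm, $X_r$ must vanish on $[u,v]$. Either it has not turned up by $v$, or it is a pulse with $r>v-1$ that has ended by $u$. In a negative arm, $X_{r-1}$ must equal 1 on $[u,v]$. This is certain if $r\le u$. If $u<r\le u+1$, the follower must turn up by $u$ and must not turn down by $v\wedge r$.

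Equation (8) is the Lemma with $t_1=r$. Given the two bond signs, $Y'$ vanishes on $[r-1,u]$ with probability $n(u)+L(u-1,r-1)$. From this we subtract the probability that it also vanishes on $[r,v]$. That happens if spin 2 has not turned up by $v$, or if it makes a pulse inside $(u,r)$. A pulse that ended before $r-1$ does not qualify, since spin 2 would be up again by $r$. The subtracted probability is thus $n(v)+L(u,r)$.

**Uniqueness.** *Equations (6)–(8) have exactly one bounded measurable solution.*

The probabilities above are one solution. Consider a bounded solution of the homogeneous system. If $F(T+1)$ is small, every integral occurring for $v\le T$ has small mass, so the solution vanishes for $v\le T$.

Now suppose it vanishes for $v\le T$, for some $T$. Choose $\eta\le1$ so that every interval of length $\eta$ has $F$-mass at most $\epsilon\le\frac12$. On $v\le T+\eta$, let $\nu$ and $B$ be the suprema of $|n|$ and $|D|$. Let $A_1$ and $A_2$ be the suprema of $|W|$ over $u\le T$ and $u>T$. The equations give
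$$\nu\le A_1+\epsilon A_2,\qquad A_1\le p\nu+qB,\qquad B\le pq(\nu+\epsilon B),$$
$$A_2\le p(\nu+B)+q(A_1+\epsilon A_2+B).$$
Hence $A_2\le6\nu$ and $\nu\le[p+pq^2/(1-\epsilon)+6\epsilon]\,\nu$. Since $p+pq^2<1$, all four suprema vanish for a small $\epsilon$ depending only on $q$. Advancing in steps of $\eta$ proves the claim.

The solution can be computed by iteration. Start with $W_0=p$ and $D_0=D_1=0$. Insert $(W_k,D_k)$ in (7) to get $W_{k+1}$, and in (8) to get $D_{k+2}$. The iterates are the exact probabilities for an arm of $k$ sites ended by a down spin. By Section III, their error is at most $(1-2q^4/15)^{\lfloor k/5\rfloor}$.

We also need lifts that last longer than one unit. For $\sigma\le v\le\sigma+2$, let $G(\sigma,v)$ be the probability that the arm is negative, supports at $\sigma$, and keeps spin 1 down until $v$ when lifted at $\sigma$. Adding the fresh and spent cases,
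$$G(\sigma,v)=q\int_{\sigma\vee(v-1)}^{\infty}\{W([r-1,\sigma]\cup[r,v])+D(r-1,\sigma)\}\,dF(r). \tag{9}$$

Spin 1 of a fresh arm may instead make a pulse after the lift. This requires $Y'=1$ up to $t_1$, which is compatible with freshness only if $t_1>\sigma+1$. The probability of such a pulse ending by time $u$ is therefore $qL(\sigma+1,u)$. After the pulse, spin 1 stays down beyond $\sigma+2$.

## VI. White Spins

The two arms of site 0 are independent. They produce their signals until the time $\sigma$ at which spin 0 first turns up, and at that time they are lifted. For $\theta-1\le t<\theta$,
$$P(\theta,t)=1-\langle W(S)\rangle-2\langle D(\min S,t)\rangle+D(\theta-1,t)^2, \tag{10}$$
where $S=\{u\in[\theta-1,t]:Y(u)=1\}$. The third term is zero when $S$ is empty.

The first two terms give the probability that both signals equal 1 at a common time, so that $\sigma\le t$. Spin 0 then stays up until an arm fails, after which it stays down while it is white.

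By the Lemma, an arm that fails has signal 1 up to $\sigma$. Thus $\sigma=\min S$, where $S$ refers to the other arm, and a given arm fails by $t$ with probability $\langle D(\min S,t)\rangle$. Both can fail only if $\sigma=\theta-1$. Inclusion and exclusion gives (10).

## VII. Black Spins

Let $\theta\le t<\theta+1$. We write $Q=Q_0+Q_1+Q_2+Q_3$, according to four exclusive and exhaustive histories of spin 0.

We shall use one consequence of (2) repeatedly. If spin 0 is down and has a black neighbor across a negative bond, that neighbor is up, and it stays up as long as spin 0 is down.

### A. No flip by time $t$

The signals must not overlap on $[\theta-1,\theta)$, and both must vanish on $[\theta,t]$. With $S=\{u\in[\theta-1,\theta):Y(u)=1\}$,
$$Q_0=\big\langle\,1\{Y=0\text{ on }[\theta,t]\}\;W(S\cup[\theta,t])\,\big\rangle. \tag{11}$$

### B. Up and down again before $\theta$

One arm fails first, at a time $\beta<\theta$, and never supports again. We take it to be the right arm and multiply by two. Call the left neighbor site 1, and let $t_1=r$. As in Section VI, $\sigma$ is the first time from $\theta-1$ on at which the left signal equals 1. We have $Q_1=2(Q_1^a+Q_1^b+Q_1^c)$, with the following three terms.

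*(a) The left arm is positive.* The contribution is
$$Q_1^a=p\int_{t-1}^{\theta}D(r,\theta)^2\,dF(r). \tag{12}$$
Spin 1 is black and up at $\sigma$. If it is up at any time in $[\theta,t]$, it locks with spin 0. So its outer arm must fail by $\theta$, and we need $r+1>t$. By the Lemma, spin 1 then first turned up at $r$, and $\sigma=r$. Each of the two failures has probability $D(r,\theta)$. Once both have occurred, neither spin has any support, and both stay down through $t$.

*(b) The left arm is negative and $r<\theta$.* The contribution is
$$Q_1^b=\Psi\,D(\theta-1,\theta)-\tfrac12D(\theta-1,\theta)^2+q\int_{\theta-1}^{\theta}dF(r)\int_{\theta-1}^{r}D(r-1,d\sigma)\,D(\sigma,\theta), \tag{13}$$
where
$$\Psi=q\int_{\theta-1}^{\theta}\{W(r-1,\theta-1)+D(r-1,\theta-1)\}\,dF(r).$$
At time $\theta$, spin 0 is down and spin 1 is black, so spin 0 stays down through $t$. The only requirement is that the left arm does not fail first.

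An arm of this type supports at $\theta-1$ with probability $\Psi$. Integrating $\Psi-D(\theta-1,\beta)$ against $D(\theta-1,d\beta)$ gives the first two terms. Otherwise $\sigma$ is the end of a pulse of spin 1. The left arm is then spent and cannot fail, which gives the last term.

*(c) The left arm is negative and $r>\theta$.* With $\tau=\beta\vee(r-1)$, the contribution is
$$Q_1^c=q\int_{\theta-1}^{\theta}D(\theta-1,d\beta)\int_{\theta}^{\theta+1}\{1-D(\tau,r\wedge t)-W([\tau,\theta]\cup[r,t])\}\,dF(r). \tag{14}$$
Here $\sigma=\theta-1$. If $r>\theta+1$, spin 1 stays down and keeps spin 0 up on $[\theta,t]$. Otherwise spin 1 is down until $\tau$ and then begins to follow its outer arm.

Suppose spin 1 turns up by $\theta$. It then keeps spin 0 down, unless its outer arm fails by $r\wedge t$. After such a failure, spin 1 stays down through $t$, and spin 0 is up at $t$.

Suppose instead that $Y'=0$ on $[\tau,\theta]$. Then spin 0 turns up again at $\theta$. It is pushed down by time $t$, and stays down, exactly when $Y'=1$ somewhere in $[r,t]$.

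The braces in (14) remove the two disjoint events that leave spin 0 up.

### C. Up from a time $\sigma<\theta$ through $\theta$

A positive arm would lock with spin 0 at $\theta$, so both arms are negative. Spin 0 stays up until both neighbors are up together. They are then both black, and spin 0 stays down until $\theta+1$.

We therefore need two lifted arms whose first spins stay down until $\theta$ and are up at a common time in $[\theta,t]$. With $\Gamma(u)=G(\theta-1,u)-G(\theta-1,t)$,
$$\begin{aligned}Q_2={}&\Gamma(\theta)^2-2q\int_\theta^t dF(r)\int_r^tD(r,d\beta)\,\Gamma(\beta)\\&+2q\int_{\theta-1}^{t-1}dF(r)\int_{\theta-1}^{r}D(r-1,d\sigma)\,\{G(\sigma,\theta)-G(\sigma,t)-qL(\sigma+1,r+1)\}.\end{aligned}\tag{15}$$

The first line covers $\sigma=\theta-1$. Here $\Gamma(u)$ is the probability that a given neighbor first turns up in $(u,t]$. Up to time $t$, each neighbor is up on a single interval. The two intervals are disjoint only if one is a pulse $[r,\beta)$, with $r>\theta$, that ends before the other begins. This accounts for the subtraction.

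The second line covers $\sigma>\theta-1$. Then $\sigma$ is the end of a pulse of one neighbor, whose value of $t_i$ we call $r$. Its arm is spent, so it turns up at $r+1$, and we need $r\le t-1$. This neighbor was up on $[\theta-1,\sigma)$, so the signals had no earlier overlap.

The other neighbor must support at $\sigma$ and stay down until $\theta$, which has probability $G(\sigma,\theta)$. It must also be up at some time in $[r+1,t]$. We therefore exclude the cases in which it stays down until $t$, or makes a pulse that ends by $r+1$.

### D. First flip at or after $\theta$

Every arm that supports at $\sigma$ must fail by $t$, so its signal equals 1 up to $\sigma$. Hence $\sigma=\theta$. Since spin 0 did not flip earlier, the other signal vanishes on $[\theta-1,\theta]$.

Let the right arm be the one that fails, at time $\beta$. Again call the left neighbor site 1, with $t_1=r$. Then
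$$Q_3=2\int_\theta^tD(\theta,d\beta)\,[C_+(\beta)+C_-(\beta)], \tag{16}$$
where $C_+$ and $C_-$ come from a positive and a negative left arm.

With $\tau=\theta\vee(r-1)$,
$$C_+(\beta)=p\,[1-F(\beta+1)]+p\int_\beta^{\beta+1}\{W([\tau,\beta]\cup[r,t])+D(\tau,r\wedge t)\}\,dF(r). \tag{17}$$
If $r\le\beta$, spins 0 and 1 lock. If $r>\beta+1$, spin 1 stays down through $t$. In between, spin 1 follows its outer arm from $\tau$ on, as long as spin 0 is up.

If spin 1 has not turned up by $\beta$, spin 0 turns down. Both then stay down provided $Y'=0$ on $[r,t]$. If spin 1 has turned up by $\beta$, it holds spin 0 up, and its outer arm must fail by $r\wedge t$. After both failures, neither spin has any support.

For a negative left arm,
$$C_-(\beta)=q\Big[F(\theta-1)+\int_{\theta-1}^{t-1}\{1-W(r-1,\theta-1)-D(r-1,r)\}\,dF(r)+\int_{t-1}^{\theta}K(r,\beta)\,dF(r)\Big]. \tag{18}$$
Spin 1 must be up on $[\theta-1,\theta]$, which forces $r<\theta$. If $r\le t-1$, nothing more is needed, because spin 1 is certainly up at $t$. This gives the first two terms.

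If $r>t-1$, the outer arm must support at some time in $[r-1,\theta-1]$. Lifted at the first such time, it must also support throughout $[\theta,\beta]$. These conditions suffice: they exclude an earlier failure, so spin 1 is up until $\beta$ and keeps spin 0 down afterwards.

The second condition is also necessary. A lapse of support in $[\theta,\beta]$ means that spin 2 is black and up across a negative bond. Spin 1 then turns down and stays down until $r+1>t$, holding spin 0 up.

The probability of the two conditions is
$$\begin{aligned}K(r,\beta)={}&p\,[1-n(\theta-1)-L(\theta-2,r-1)]+q\int_{\beta-1}^{\infty}W([w-1,r-1]\cup[w,\beta])\,dF(w)\\&+qL(r,\theta)+q\int_{\beta-1}^{r}D(w-1,\theta-1)\,dF(w).\end{aligned}\tag{19}$$
With $w=t_2$, the four terms correspond to the following outer arms:

1. A positive arm that supports somewhere in $[r-1,\theta-1]$. Its support never lapses after the lift.
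2. A negative arm, fresh at $r-1$, in which spin 2 stays down until $\beta$.
3. A negative arm, fresh at $r-1$, in which spin 2 makes a pulse that ends by $\theta$.
4. A negative arm that is not fresh at $r-1$, is spent by $\theta-1$, and has $w+1>\beta$.

This completes the determination of $m(t)$.

## VIII. Ramps and Plateaus

Suppose the random fields lie in $[-\Delta,\Delta]$ with $\Delta\le J$. The order of events then depends only on the ranks of the $t_i$, so we may take $t_i$ uniform on $[0,1]$. Ramps I, II and III correspond to $t=x-1$, $x$ and $x+1$, where $x\in[0,1]$ is the fraction of sites whose threshold on that ramp has been passed. As a function of $x$, the loop does not depend on the field distribution.

### A. Ramp-I and plateau-I

For $v\le0$ we have $D=0$ and $n=1$. Equation (7) gives $1-W(u,v)=qe^{-q(u+1)}$ for $u\ge-1$, and (10) gives $P=q^2e^{-2q\theta}$. Thus
$$m^{I}(x)=-1+q\,(1-e^{-2qx}), \tag{20}$$
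and plateau-I lies at $-p-qe^{-2q}$.

### B. The pure chains

The known solutions provide checks. At $q=1$ we have $D=0$, and every signal is a decreasing step. For any $F$, the function $g(u)=1-W(u,u)$ satisfies
$$g(u)=1-F(u)-\int_u^{u+1}g(r-1)\,dF(r).$$
Equations (10)–(19) reduce to $P=g(\theta-1)^2$ and
$$Q=[1-g(\theta)]^2-[g(\theta-1)-g(\theta)]^2+\Big[\int_{\theta-1}^{t-1}\{1-g(r-1)\}\,dF(r)+\int_\theta^tg(r)\,dF(r)\Big]^2 .$$

For weak disorder, $g(x-1)=e^{-x}$ and $g(x)=1+e^{-1}-x-e^{-x}$. Plateau-II then lies at
$$e^{-2}-2\int_0^1\Big(\int_\theta^1g(r)\,dr\Big)^2d\theta=\frac9{10}-\frac7{6e}-\frac8{3e^2},$$
which is the value found in [4]. The initial slope of ramp-III is $2(2/e-1/2)^2$, in agreement with Eq. (15) of [5].

Setting $q=0$ in the equations gives $n=[1-F(t)]/[1-F(t)+F(t-1)]$, $P=(1-n)^2$ and $Q=n^2$. This is the ferromagnetic solution [2,3].

### C. Ramp-II, plateau-II and ramp-III for small $q$

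For weak disorder and $q\to0$, the following hold uniformly in $x$:
$$m^{II}(x)=1-\frac12\left(\frac{2(1-x)+q}{1-x+q}\right)^2+O\!\left(q\ln\frac1q\right), \tag{21}$$
$$m^{III}(x)=1-\frac12\left(\frac{q}{x+q}\right)^2+O\!\left(q\ln\frac1q\right). \tag{22}$$

To see this, put $k=1-n$ and let $0\le u\le1$. The Lemma gives $L(\cdot,u)\le qk(u)$. The integrand in (7) is a probability bounded by $1-W(r-1,u)\le q+k(u)$. Therefore
$$W(u,v)=p\,n(v)+qu+R,\qquad 0\le R\le q^2+2qk(u).$$

Inserting this in (6) and using $R\ge0$ gives $k(x)\le q/(1-px)$. The integral of $R$ over $u$ is consequently $O(q^2\ln(1/q))$. Up to errors of this order, (6) becomes
$$(1-px)\,k(x)=q\,(x-x^2/2),\qquad (q+px)\,n(1+x)=q\,(1-x^2)/2 .$$
Both coefficients on the left are at least $q$. Hence, up to $O(q\ln(1/q))$,
$$k(x)=\frac{q}{2(1-x+q)},\qquad n(1+x)=\frac{q}{2(x+q)} .$$

With probability $1-O(q)$, the four bonds nearest to site 0 are positive, and then both signals are increasing steps. So $P=k(t)^2+O(q)$ and $Q=n(t)^2+O(q)$. Up to $O(q)$, the fraction of down spins is $n^2+2(1-x)nk$ on ramp-II and $(1-x)n^2$ on ramp-III. In both cases this equals $n^2+O(q\ln(1/q))$, which proves (21) and (22).

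The limit $q\to0$ is singular. Take fields uniform on $[-\Delta,\Delta]$ with $\Delta<J$. The pure ferromagnet stays at $m=-1$ until $h_a=2J-\Delta$, where it reverses in one jump. For $q\to0^+$, three quarters of the spins reverse already at $h_a=\Delta$. Plateau-II lies at $m=1/2$, and only the last quarter reverses at $2J-\Delta$. The coercive field thus drops from $2J-\Delta$ to $\Delta$.

The value $1/2$ has a simple interpretation. Each isolated negative bond nucleates the reversal of one of the two ferromagnetic segments next to it. A segment stays down if it is passed over at both ends, which has probability $1/4$.

## IX. Conclusion

We have obtained the exact saturation hysteresis loop of the random-field Ising chain with competing $\pm J$ bonds, for every nonzero concentration of negative bonds and every continuous field distribution. The anti-ferromagnetic chain of [4–6] is the end point $q=1$ of this family. Self-averaging, which was assumed in [4,6], follows here from the barriers.

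The solution rests on one fact: support withdrawn within a field interval $2J$ of a spin's first flip is never restored. This leaves the two functions $W$ and $D$ as the only unknowns. The function $D$ vanishes for both pure chains and describes the competition between the two kinds of bond.

The argument uses the equal magnitude of the bonds and the saturated initial state. Unequal magnitudes, minor loops of the mixed chain, and higher coordination numbers are not covered.
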